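\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\var}{\operatorname{var}}
\newcommand{\M}{\mathcal M}
\newcommand{\Nor}{\mathcal N}
\newcommand{\Hel}{\mathsf H}
\newcommand{\dd}{\mathrm d}
\newcommand{\convd}{\stackrel{\rm d}{\to}}

\begin{document}

\title{The optimal rate for estimating the correlation dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the minimax rate for estimating the correlation dimension $D$ of
a measure on $\mathbb R^d$ from $n$ independent points. If the correlation
integral is $cr^D(1+O(r^{\beta D}))$ and $d>(1+\beta)D$, the rate is
$n^{-2\beta/(4\beta+1)}$. It is attained by the Hill estimator based on the
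smallest interpoint distances, and it is polynomially slower than the rate
obtained by treating these distances as independent. Under a bound on the
triple correlation, the rate has two zones, and we locate the boundary between
them. We also prove a studentized central limit theorem for the Takens
estimator which holds in both zones.
\end{abstract}

\section{Introduction}

We study how accurately the correlation dimension of a probability measure can
be recovered from a finite sample. This dimension was introduced in \cite{GP}
and is a standard tool in the analysis of attractors and of high-dimensional
data. The number of points it requires has been debated since the late 1980s,
see \cite{LASmith}, \cite{Theiler}, \cite{ER}, \cite{RLSmith}. The answers given
there concern particular algorithms. To our knowledge, under the usual scaling
assumption no lower bound valid for all estimators was available, and the
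optimal rate was unknown.

Let $X_1,\dots,X_n$ be independent with law $\mu$ on $\mathbb R^d$. Write
$R_{ij}=|X_i-X_j|$ and $N=n(n-1)/2$. The correlation integral and its empirical
version are
\[
 C(r)=\pr(R_{12}\le r),\qquad C_n(r)=\frac1N\sum_{i<j}1_{\{R_{ij}\le r\}} .
\]
The scaling assumption is that, for some $\beta>0$,
\begin{equation}\label{eq:scaling}
 C(r)=c\,r^D\bigl(1+O(r^{\beta D})\bigr),\qquad r\to0 .
\end{equation}
The exponent $D$ is the correlation dimension. It is also the tail index of
$1/R_{12}$. If $R_{(1)}\le\dots\le R_{(N)}$ are the ordered distances, two
natural estimators of $1/D$ are therefore
\begin{equation}\label{eq:estimators}
 \hat\gamma_k=\frac1k\sum_{i=1}^k\log\frac{R_{(k+1)}}{R_{(i)}},\qquad
 \hat\gamma(r)=\frac1{NC_n(r)}\sum_{i<j}\log_+\frac r{R_{ij}} .
\end{equation}
The first is the Hill estimator \cite{Hill}, used for this purpose in \cite{MW}
and \cite{Harte}. The second is the Takens estimator \cite{Takens}.

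These estimators are often analysed as if the $N$ distances were independent,
as in \cite{Takens} and \cite{RLSmith}. In that case the optimal rate would be
$N^{-\beta/(2\beta+1)}\asymp n^{-2\beta/(2\beta+1)}$, by \cite{HW}. Theiler
\cite{Theiler} showed that the dependence matters: the statistical error has one
term of order $n^{-1}$ and another, generically present, of order $n^{-1/2}$.
At a fixed radius, limit theorems for $C_n$ are proved in \cite{DK} and
consistency of the Takens estimator in \cite{BBD}, for dependent data. At a
shrinking radius, consistency of $\log C_n(r)/\log r$ is proved in \cite{CCP}.
The minimax results of \cite{KRW} concern the integer dimension of a smooth
manifold, which is a testing problem of a different kind.

We show that under (\ref{eq:scaling}) the minimax rate is
$n^{-2\beta/(4\beta+1)}$, provided that $d>(1+\beta)D$. Thus no procedure
achieves the rate for independent distances, even if it uses the coordinates
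of the points. More generally, the rate depends on the probability that
\emph{three} points are close. If this probability is small enough compared with
the error in (\ref{eq:scaling}), the dependence between distances costs nothing.
Otherwise it costs a power of $n$. These results are stated in
Section~\ref{sec:rates}, where we also list the parameter values for which we
have only the upper bound.

The main work lies in the lower bounds. One cannot prescribe $C$ freely, since
it has to be the distance distribution of a measure on $\mathbb R^d$. Moreover,
the positions of the points may reveal much more than their distances. We
construct random measures whose correlation integrals follow a prescribed power
law at all scales, and for which an isolated observation carries no information
about the exponent.

In practice the zone is unknown, and the lack of error bars is still listed as
a drawback of the correlation dimension \cite{TWST}. In Section~\ref{sec:clt} we
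give confidence intervals which do not require knowing the zone. All proofs are
in Section~\ref{sec:proofs}.

\section{Results}

\subsection{Minimax rates}\label{sec:rates}

Let $B(x,r)$ be the closed ball, and define
\[
 T(r)=\pr(R_{12}\le r,\ R_{13}\le r)=\int\mu(B(x,r))^2\,\mu(\dd x),\qquad
 M(r)=\sup_x\mu(B(x,r)) .
\]
The triangle inequality restricts the size of these functions.

\begin{lem}\label{lem:geometry}
For every $\mu$ and $r>0$,
\[
 M(r)^2\le C(2r),\qquad M(r)^3\le T(2r),\qquad
 C(r)^2\le T(r)\le C(r)\,C(2r)^{1/2}.
\]
\end{lem}

Fix $0<D_-<D_+<\infty$, $\beta>0$ and $A\ge1$.

\paragraph{Assumption (P)} There exist $D\in[D_-,D_+]$ and $c\in[1/A,A]$ such
that
\[
 |C(r)-cr^D|\le A\,r^{(1+\beta)D},\qquad 0<r\le1 .
\]

\paragraph{Assumption (T$_\kappa$)} With the same $D$,
\[
 T(r)\le A\,r^{(1+\kappa)D},\qquad 0<r\le1 .
\]

By Lemma~\ref{lem:geometry}, (P) implies (T$_{1/2}$) with a larger constant,
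and it excludes (T$_\kappa$) for $\kappa>1$. Accordingly, let $\M_{1/2}$ be the
class of \emph{all} probability measures on $\mathbb R^d$ satisfying (P). For
$\kappa\in(1/2,1]$, let $\M_\kappa$ be the class of those satisfying (P) and
(T$_\kappa$). Set
\begin{equation}\label{eq:psi}
 \psi_n=\max\bigl\{n^{-2\beta/(2\beta+1)},\ n^{-\beta/(2\beta+1-\kappa)}\bigr\},
\end{equation}
and let $\hat D_k$ be the projection of $1/\hat\gamma_k$ onto $[D_-,D_+]$, with
$1/0=\infty$.

\begin{thm}\label{thm:upper}
Let $\kappa\in[1/2,1]$. There is a constant $K$, depending only on
$D_-,D_+,\beta,A$, such that for $1\le k<N$,
\begin{equation}\label{eq:upper}
 \sup_{\mu\in\M_\kappa}\E_\mu|\hat D_k-D|\le
 K\Bigl\{\Bigl(\frac kN\Bigr)^{\beta}+\frac1{\sqrt k}
 +\frac1{\sqrt n}\Bigl(\frac Nk\Bigr)^{(1-\kappa)/2}\Bigr\}.
\end{equation}
For $k=\lceil N\psi_n^{1/\beta}\rceil$, the right-hand side is $O(\psi_n)$.
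\end{thm}

Our main result is the matching lower bound.

\begin{thm}\label{thm:lower}
Assume one of the following:
\begin{enumerate}[(i)]
\item $1/2\le\kappa<1$ and $d>(1+\beta)D_-$;
\item $\kappa=1$, $\beta<1/2$ and $d>3D_-$.
\end{enumerate}
Then there exist $A_0<\infty$ and $a_0>0$ such that, for $A\ge A_0$ and all
large $n$,
\[
 \inf_{\hat D}\ \sup_{\mu\in\M_\kappa}
 \pr_\mu\bigl(|\hat D-D|\ge a_0\psi_n\bigr)\ge\frac14 .
\]
The infimum is over all measurable functions of $X_1,\dots,X_n$.
\end{thm}

Comparing the two exponents in (\ref{eq:psi}) gives the following.

\begin{cor}\label{cor:minimax}
Under the assumptions of Theorem~\ref{thm:lower}, for $A\ge A_0$,
\[
 \inf_{\hat D}\sup_{\mu\in\M_\kappa}\E_\mu|\hat D-D|\asymp
 \begin{cases}
 n^{-2\beta/(2\beta+1)} & \text{if }\beta\le\kappa-1/2,\\
 n^{-\beta/(2\beta+1-\kappa)} & \text{if }\beta>\kappa-1/2 .
 \end{cases}
\]
In particular, under {\rm(P)} alone the minimax rate is
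$n^{-2\beta/(4\beta+1)}$.
\end{cor}

\subsubsection*{Remarks}
\begin{enumerate}[-]
\item We call the two cases the \emph{pair zone} and the \emph{cluster zone}.
If $T(r)\asymp r^{2D^{(3)}}$, then $D^{(3)}$ is the R\'enyi dimension of order
three and $\kappa=2D^{(3)}/D-1$. Measures with $\mu(B(x,r))\asymp r^D$ on their
support correspond to $\kappa=1$.

\item Let $\delta$ be the required accuracy, and let $\ell$ be the scale at which
the power law reaches this accuracy, that is, $\ell^{\beta D}=\delta$. By
Corollary~\ref{cor:minimax}, the necessary and sufficient sample size is
\[
 n\asymp\delta^{-1}\ell^{-D/2}+\delta^{-2}\ell^{-(1-\kappa)D}.
\]
The first term is a quantitative form of the pair count $n^2\ell^D\gg1$ of
Eckmann and Ruelle \cite{ER}. It suffices exactly in the pair zone. Under (P)
alone the answer is $\delta^{-2}\ell^{-D/2}$.

\item Two analogous terms govern the estimation of the collision probability of
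a discrete distribution, see \cite{AOST} and \cite{Adar}. That problem has a
single scale. Its least favourable distributions need not obey a power law at
all scales, as (P) requires.

\item The constant in Theorem~\ref{thm:upper} does not depend on $d$. The
optimal $k$ depends on $\beta$ and $\kappa$, but not on $D$.

\item For $\kappa=1$ and $\beta\ge1/2$, and for ambient dimensions below those in
Theorem~\ref{thm:lower}, we prove only the upper bound and do not claim that it
is sharp. We consider independent observations only. The lower bounds of course
apply to every time series model containing the i.i.d.\ sequences with marginal
law in $\M_\kappa$.
\end{enumerate}

\subsection{Confidence intervals}\label{sec:clt}

We now consider the Takens estimator at a deterministic radius $r=r_n$. In this
subsection $k=NC(r)$ is the expected number of close pairs, and $J_n=NC_n(r)$ is
their observed number. Define
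\[
 \gamma(r)=\frac1{C(r)}\int_0^rC(s)\,\frac{\dd s}s,\qquad
 h(x,y)=\Bigl(\log\frac r{|x-y|}-\gamma(r)\Bigr)1_{\{0<|x-y|\le r\}} .
\]
Put $h_{ij}=h(X_i,X_j)$ and $\sigma_n^2=\var(\sum_{i<j}h_{ij})$. Let
$\hat h_{ij}$ be obtained from $h_{ij}$ by replacing $\gamma(r)$ with
$\hat\gamma(r)$, and set
\[
 \hat\sigma_n^2=\sum_{i=1}^n\Bigl(\sum_{j\ne i}\hat h_{ij}\Bigr)^2
 -\sum_{i<j}\hat h_{ij}^2 .
\]
This has the form of the usual variance estimator for dyadic data \cite{FG}.

\begin{thm}\label{thm:clt}
Assume that $C$ is regularly varying at zero with index $D>0$, that $r\to0$, and
that $k\to\infty$.
\begin{enumerate}[(i)]
\item We have $\gamma(r)\to1/D$ and $\hat\gamma(r)-\gamma(r)=O_P(k^{-1/4})$.
\item If $M(s)^2=o(C(s))$ as $s\to0$, then $\hat\sigma_n^2/\sigma_n^2\to1$ in
probability and
\[
 \frac{J_n}{\hat\sigma_n}\bigl(\hat\gamma(r)-\gamma(r)\bigr)\convd\Nor(0,1).
\]
If also {\rm(P)} holds and $r^{\beta D}=o(\sigma_n/k)$, in particular if
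$kr^{2\beta D}\to0$, then $\gamma(r)$ may be replaced by $1/D$.
\end{enumerate}
\end{thm}

The condition in (ii) is mild. By Lemma~\ref{lem:geometry}, it always holds with
$O$ in place of $o$, and it holds as stated on $\M_\kappa$ for every
$\kappa>1/2$. It is the analogue of a condition of Jammalamadaka and Janson
\cite{JJ}, who proved asymptotic normality for triangular schemes of
$U$-statistics with bounded kernels.

For regular measures, the normalization by $J_n$ removes the effect of the
dependence.

\begin{cor}\label{cor:cancel}
Assume that $\mu(B(x,s))=f(x)s^D+O(s^{(1+\beta)D})$, uniformly for $s\le1$ and
$x$ in the support of $\mu$, where $\int f\,\dd\mu>0$. If $k\to\infty$ and
$kr^{2\beta D}\to0$, then
\[
 \sqrt k\,\bigl(\hat\gamma(r)-1/D\bigr)\convd\Nor(0,D^{-2}).
\]
\end{cor}

For $\beta>1/2$ one may take $k/n\to\infty$, and the rate is then faster than
$\sqrt n$. The reason is that the conditional mean $\mu(B(x,s))$ factorizes, so
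that the fluctuations due to $f$ cancel in the ratio (\ref{eq:estimators}).
Kulik and Soulier \cite[Section 2.2]{KS} found this cancellation for the Hill
estimator in stochastic volatility models. Here it applies only to integer $D$,
by Marstrand's density theorem \cite{Marstrand}.

\section{Proofs}\label{sec:proofs}

The letter $K$ denotes a constant which may change from line to line. The symbols
$G,G_1,G_2,\dots$ denote independent standard Gaussian vectors in $\mathbb R^d$.

\subsection{Preliminaries}

\begin{proof}[Proof of Lemma~\ref{lem:geometry}]
Points of $B(x,r)$ are within distance $2r$ of each other, which gives the first
two bounds. Since $C(r)=\int\mu(B(x,r))\,\mu(\dd x)$, Jensen's inequality gives
$C(r)^2\le T(r)$, and clearly $T(r)\le M(r)C(r)$.
\end{proof}

For a symmetric square integrable kernel $h$, with $g(x)=\E h(x,X_1)$,
Hoeffding's variance formula reads
\begin{equation}\label{eq:hoeffding}
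 \var\Bigl(\sum_{i<j}h(X_i,X_j)\Bigr)=N\var h(X_1,X_2)+n(n-1)(n-2)\var g(X_1).
\end{equation}
In particular,
\begin{equation}\label{eq:varC}
 \var C_n(r)\le\frac{C(r)}N+\frac{4T(r)}n .
\end{equation}

We also need a version of Breiman's lemma \cite{Breiman} with a remainder. See
\cite[Section 2.4]{KS} for a related result with general rate functions.

\begin{lem}\label{lem:mixture}
Let $0<D\le s$, and let $V>0$ be a random variable with $\E V^{-s}<\infty$. Let
$\nu$ be a measure on $(0,\infty)$ such that $|\nu((0,t])-ct^D|\le Lt^s$ for all
$t>0$, where $c\ge0$. Then, for all $r>0$,
\[
 \Bigl|\int\pr(tV\le r)\,\nu(\dd t)-c\,\E[V^{-D}]\,r^D\Bigr|
 \le L\,\E[V^{-s}]\,r^s .
\]
\end{lem}

\begin{proof}
By Fubini's theorem, the integral equals $\E\,\nu((0,r/V])$.
\end{proof}

We write $F(u)=\pr(|G_1-G_2|\le u)$. Then $F(u)\le K\min(1,u^d)$, so the lemma
applies to $V=|G_1-G_2|$ and to $V=|G|$ whenever $s<d$. Since the Gaussian
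density is radially decreasing,
\begin{equation}\label{eq:doubling}
 F(yu)\le y^dF(u),\qquad y\ge1 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:upper}}

Let $p=k/N$, and let $\delta$ be the expression in braces in (\ref{eq:upper}).
The loss is bounded, so we may assume that $p\le e^{-D_+}/A$. Define $r_0$ by
$cr_0^D=p$. Then $er_0\le1$. On $\M_\kappa$ we have $C(s)\le Ks^D$ and
$T(s)\le Ks^{(1+\kappa)D}$ for $s\le1$. Hence (P) and (\ref{eq:varC}) give
\begin{equation}\label{eq:L2}
 \|C_n(s)-cs^D\|_2\le K\,p\,\delta\,(s/r_0)^{D/2},\qquad 0<s\le er_0 .
\end{equation}
We compare
\[
 \hat\gamma_k=\frac1p\int_0^{R_{(k+1)}}C_n(s)\,\frac{\dd s}s
 \qquad\text{with}\qquad
 \tilde\gamma=\frac1p\int_0^{r_0}C_n(s)\,\frac{\dd s}s .
\]
By (\ref{eq:L2}) and Minkowski's inequality, $\|\tilde\gamma-1/D\|_2\le K\delta$.

For $0<t\le1$, consider the event
\[
 C_n(r_0e^{-t})\le p<C_n(r_0e^t),\qquad C_n(r_0)\le2p .
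\]
By (\ref{eq:L2}) and Chebyshev's inequality, it fails with probability at most
$K\delta^2/t^2$. On this event $|\log(R_{(k+1)}/r_0)|\le t$. Moreover, for $s$
strictly between $r_0$ and $R_{(k+1)}$ we have
$C_n(s)\le\max\{p,C_n(r_0)\}\le2p$. Thus $|\hat\gamma_k-\tilde\gamma|\le2t$ on
the event, and
\[
 \pr(|\hat\gamma_k-1/D|>3t)\le K\delta^2/t^2,\qquad 0<t\le1 .
\]
Since $|\hat D_k-D|\le K\min\{1,|\hat\gamma_k-1/D|/3\}$, we obtain
\[
 \E|\hat D_k-D|\le K\int_0^1\min(1,\delta^2/t^2)\,\dd t\le K\delta .
\]

Finally, the definition (\ref{eq:psi}) is equivalent to
\begin{equation}\label{eq:balance}
 \psi_n^2\min\{n^2p,\ np^{1-\kappa}\}=1\qquad\text{for }p=\psi_n^{1/\beta}.
\end{equation}
Therefore $\delta=O(\psi_n)$ for the stated choice of $k$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

We first explain the idea and reduce the theorem to two estimates. We then verify
these estimates for $\kappa=1/2$, for $1/2<\kappa<1$ and for $\kappa=1$.

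\subsubsection{Heuristic}

Assumption (P) allows the exponent to change by $p^\beta$ below the scale at
which $C(r)=p$. The structure below that scale can be placed in clusters of
total mass about $p^{1-\kappa}$, which receive about $np^{1-\kappa}$
observations. If the clusters have suitably random locations, an observation is
informative only when another one falls into the same cluster, and this happens
at most about $n^2p$ times. The change should then be undetectable when
$p^{2\beta}\min\{n^2p,np^{1-\kappa}\}$ is small, in agreement with
(\ref{eq:balance}).

\subsubsection{Reduction to two hypotheses}

Let $p=\psi_n^{1/\beta}$ and $\epsilon=a\psi_n$, where $a\in(0,1]$ will be chosen
small. For $\theta\in\{0,\epsilon\}$, put
\[
 D_\theta=\frac{D_-}{1-\theta},\qquad c_\theta=p^{-\theta/(1-\theta)},
\]
and for $0<q\le1$ define
\[
 \rho_\theta(q)=q^{1/D_-}\max(1,p/q)^{\theta/D_-},\qquad
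 \rho^*_\theta(q)=q^{1/D_-}(p/q)^{\theta/D_-}=(q/c_\theta)^{1/D_\theta}.
\]
With $\rho_\theta(0)=0$, the function $\rho_\theta$ is an increasing bijection of
$[0,1]$. Let $Q_\theta$ be its inverse.

As $n\to\infty$, we have $D_\theta\to D_-$ and $c_\theta\to1$. For large $n$,
therefore, $D_\theta\le D_+$, and the assumed inequality on $d$ holds for
$D_\theta$ with a fixed margin. In the rest of this proof we write $D=D_\theta$.
All constants are uniform in $a$, $\theta$ and large $n$, and do not depend
on~$A$.

Since $\theta\le p^\beta$ and $\log_+y\le y^\beta/\beta$,
\begin{equation}\label{eq:rho}
 0\le\log\frac{\rho_\theta(q)}{\rho^*_\theta(q)}
 =\frac\theta{D_-}\log_+\frac qp\le Kq^\beta .
\end{equation}
Together with $q=c_\theta\rho^*_\theta(q)^D$, this yields
\begin{equation}\label{eq:Q}
 \rho_\theta(q)\asymp q^{1/D},\qquad
 Q_\theta(t)=c_\theta t^D\bigl(1+O(t^{\beta D})\bigr),\qquad 0<q,t\le1 .
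\end{equation}

We shall construct random probability measures $\mu_\theta$. Let $P_\theta$ be the
law of the sample obtained by drawing $\mu_\theta$ and then drawing $n$ independent
points from it. Let $\Hel^2(P,P')=1-\int\sqrt{\dd P\,\dd P'}$. This quantity is
subadditive over products and does not increase under measurable maps. The
total variation distance is at most $\sqrt2\,\Hel$. Writing $C$ and $T$ for the
correlation functions of $\mu_\theta$, we shall prove that
\begin{gather}
 \E\sup_{0<r\le1}\Bigl\{\frac{|C(r)-c'_\theta r^D|}{r^{(1+\beta)D}}
 +\frac{T(r)}{r^{(1+\kappa)D}}\Bigr\}\le K,\label{eq:member}\\
 \Hel^2(P_0,P_\epsilon)\le Ka^2,\label{eq:close}
\end{gather}
where $c'_\theta\asymp1$ is deterministic.

These bounds imply the theorem by the method of two fuzzy hypotheses
\cite[Chapter 2]{Tsybakov}. Indeed, by (\ref{eq:member}) and Markov's inequality,
if $A_0$ is large, then with probability at least $7/8$ the measure $\mu_\theta$
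belongs to $\M_\kappa$ and has dimension $D_\theta$. Choose $a$ so that $P_0$ and
$P_\epsilon$ are at total variation distance at most $1/4$. Since
$D_\epsilon-D_0\ge D_-\epsilon$, every estimator satisfies
\[
 P_0\bigl(|\hat D-D_0|\ge D_-\epsilon/2\bigr)
 +P_\epsilon\bigl(|\hat D-D_\epsilon|\ge D_-\epsilon/2\bigr)\ge3/4 .
\]
One of these probabilities is at least $3/8$. Removing the exceptional event of
probability $1/8$ gives the theorem with $a_0=aD_-/2$.

\subsubsection{The case $\kappa=1/2$}

Here a single point singularity suffices, and the problem reduces to the tail
index bound of Hall and Welsh \cite{HW}. Let $Y$ be uniform on $(0,1)$ and
independent of $G$. Put $S=\rho_\theta(Y^2)$, and let $\mu_\theta$ be the law of
$SG$. This measure is not random.

By (\ref{eq:Q}), the law $\pi$ of $S$ satisfies
\[
 \pi((0,t])=Q_\theta(t)^{1/2}=\pi^*((0,t])+O(t^{(1/2+\beta)D}),\qquad t\le1,
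\]
where $\pi^*((0,t])=c_\theta^{1/2}t^{D/2}$. Let
$\Omega_t=\{(s_1,s_2)\in(0,\infty)^2:s_1^2+s_2^2\le t^2\}$. Its sections are
intervals $(0,s]$ with $s\le t$. Replacing $\pi$ by $\pi^*$ in one coordinate at
a time, we get
\[
 (\pi\otimes\pi)(\Omega_t)=(\pi^*\otimes\pi^*)(\Omega_1)\,t^D+O(t^{(1+\beta)D}).
\]
The coefficient of $t^D$ lies in $[2^{-D/2}c_\theta,c_\theta]$, and the estimate
extends trivially to $t>1$. Now $R_{12}$ has the law of
$(S_1^2+S_2^2)^{1/2}|G|$, where $S_1,S_2$ are independent copies of $S$.
Lemmas~\ref{lem:mixture} and~\ref{lem:geometry} therefore give (\ref{eq:member}).

The two laws of $S$ agree on $(p^{1/D_-},1]$. The complement of this interval has
probability $p^{1/2}$ under both. Conditionally on it, $\log(p^{1/D_-}/S)$ is
exponential with mean $2/D_\theta$. Hence
$\Hel^2(P_0,P_\epsilon)\le Knp^{1/2}\epsilon^2=Ka^2$, because
$\psi_n=n^{-2\beta/(4\beta+1)}$. This is (\ref{eq:close}).

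\subsubsection{Two random measures}

In both models below, each index $i\ge1$ has a mass $w_i$ and a level
$q_i\in(0,1]$, which do not depend on $\theta$. Its radius is
$r_i=\rho_\theta(q_i)$.

\paragraph{The cluster model, for $1/2<\kappa<1$.}
Let $b=\kappa/(2\kappa-1)>1$, $w_i=i^{-b}/\zeta(b)$ and $q_i=i^{1-2b}$, where
$\zeta(b)=\sum_ii^{-b}$. Let $\xi_i=(1-r_i^2)^{1/2}G_i$, and
\[
 \mu_\theta=\sum_{i\ge1}w_i\,\Nor(\xi_i,r_i^2I).
\]
Summing the powers of $i$ gives, for all $q>0$,
\begin{equation}\label{eq:sums}
 \sum_{q_i\le q}w_i\le Kq^{1-\kappa},\qquad
 \sum_{q_i\le q}w_i^2\le Kq,\qquad
 \sum_{q_i\le q}w_i^3\le Kq^{1+\kappa}.
\end{equation}
The \emph{label} of an observation is the index of the cluster from which it is
drawn.

\paragraph{The tree model, for $\kappa=1$.}
Consider the binary tree with root $1$, in which $i$ has children $2i$ and
$2i+1$. For $i$ at depth $m$, that is, $2^m\le i<2^{m+1}$, let
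\[
 w_i=2^{-m},\qquad q_i=\frac12\sum_{j\ge i}w_j^2\in(2^{-m-1},2^{-m}] .
\]
Set $\xi_1=0$, and $\xi_i=\xi_j+(r_j^2-r_i^2)^{1/2}G_i$ if $j$ is the parent of
$i$. A ray is an infinite path from the root. By martingale convergence and
Fubini's theorem, almost surely the positions $\xi_i$ converge along almost every
ray. Let $\mu_\theta$ be the law of the limit along a uniform ray, given the
$G_i$. The \emph{label} of an observation is its ray. Two independent rays have
$i$ as their last common vertex with probability $w_i^2/2=q_i-q_{i+1}$.

\subsubsection{The Hellinger distance}

\begin{lem}\label{lem:hellinger}
In both models,
\[
 \Hel^2(P_0,P_\epsilon)\le K\epsilon^2\sum_{q_i<p}
 \min(nw_i,n^2w_i^2)\Bigl(1+\log\frac p{q_i}\Bigr)^2 .
\]
\end{lem}

\begin{proof}
The law of the labels does not depend on $\theta$. It is therefore enough to
bound $\Hel^2$ conditionally on the labels and then take the expectation.

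Let $N_i$ be the number of observations whose label is $i$, or passes through
$i$. It is binomial with parameters $n$ and $w_i$. In the cluster model, call $i$
a \emph{fork} if $N_i\ge2$. In the tree model, call $i$ a fork if both its
children are visited, which also implies $N_i\ge2$.

Form the finite genealogical tree of the sample. It has a root of level $1$, the
forks with their levels $q_i$, and one leaf of level $0$ for each observation.
Given the labels, each observation is the sum of independent centred Gaussian
vectors attached to the edges leading to its leaf. An edge from level $q'$ down
to level $q$ has covariance
\[
 \bigl(\rho_\theta(q')^2-\rho_\theta(q)^2\bigr)I .
\]
The map from these vectors to the sample does not depend on $\theta$. Also,
\[
 \Hel^2\bigl(\Nor(0,vI),\Nor(0,v'I)\bigr)
 =1-\cosh\Bigl(\frac12\log\frac v{v'}\Bigr)^{-d/2}
 \le\frac d{16}\log^2\frac v{v'} .
\]

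If neither end of an edge is a fork of level less than $p$, its covariance does
not depend on $\theta$. Otherwise, charge the edge to the fork $i$ of lowest level
among its ends. We claim that the logarithm of the ratio of its two variances is
at most $K\epsilon(1+\log(p/q_i))$ in absolute value. For an edge from $i$ to a
leaf, this ratio is $(p/q_i)^{2\epsilon/D_-}$. For an edge ending at $i$, the
variance is the integral of $(\rho_\theta^2)'$ over a subinterval of $[q_i,1]$,
and
\[
 \frac{(\rho_\epsilon^2)'(q)}{(\rho_0^2)'(q)}=
 \begin{cases}(1-\epsilon)(p/q)^{2\epsilon/D_-},&q<p,\\ 1,&q>p.\end{cases}
\]
This proves the claim. At most $N_i+1$ edges are charged to the fork $i$, and
\[
 \E\bigl[(N_i+1)1_{\{N_i\ge2\}}\bigr]\le2\min\{\E N_i,\ \E N_i(N_i-1)\}
 \le2\min(nw_i,n^2w_i^2).
\]
Summing over the edges completes the proof.
\end{proof}

Split the sum in Lemma~\ref{lem:hellinger} into the blocks
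$2^{-j-1}p\le q_i<2^{-j}p$, $j\ge0$. In the cluster model, (\ref{eq:sums}) gives
the bound $K\epsilon^2\min\{np^{1-\kappa},n^2p\}$, which equals $Ka^2$ by
(\ref{eq:balance}). In the tree model, $\sum_{q_i\le q}w_i^2\le2q$ gives the bound
$K\epsilon^2n^2p$, which equals $Ka^2$ because $\beta<1/2$. Thus (\ref{eq:close})
holds in both models. It remains to prove (\ref{eq:member}).

\subsubsection{Scaling in the cluster model}

Write $C=\Sigma+C^\times$, where $\Sigma$ comes from pairs in the same cluster.
This part is deterministic:
\[
 \Sigma(r)=\sum_iw_i^2F(r/r_i).
\]
Let $\Sigma^*$ be the same sum with $r_i^*=\rho^*_\theta(q_i)$ in place of $r_i$.
By (\ref{eq:doubling}) and (\ref{eq:rho}),
\begin{equation}\label{eq:compare}
 0\le\Sigma^*(r)-\Sigma(r)\le K\sum_iw_i^2q_i^\beta F(r/r_i)\le Kr^{(1+\beta)D}.
\end{equation}
The last step is Lemma~\ref{lem:mixture} with $c=0$ and
$\nu=\sum_iw_i^2q_i^\beta\delta_{r_i}$. Its hypothesis follows from (\ref{eq:Q})
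and (\ref{eq:sums}).

Next we show that the discreteness of the radii causes no harmful oscillation.
Put $\alpha=(2b-1)/D$ and $\phi(x)=x^{-2b}F(x^\alpha)$, and define $\tau$ by
$\tau^{2b-1}=c_\theta r^D$. Then $r/r_i^*=(\tau i)^\alpha$, so that
\[
 \Sigma^*(r)=\zeta(b)^{-2}\,\tau^{2b-1}\cdot\tau\sum_{i\ge1}\phi(\tau i).
\]
Since $F'(u)$ is a multiple of $u^{d-1}e^{-u^2/4}$, for every $l\ge0$ we have
\[
 |\phi^{(l)}(x)|\le K_l\,x^{-2b-l}\min(1,x^{\alpha d}).
\]
Let $s=\alpha d-2b+1=\alpha(d-D)>0$. The Euler--Maclaurin formula of a fixed
order $L>s+1$ gives
\[
 \Bigl|\tau\sum_{i\ge1}\phi(\tau i)-\int_0^\infty\phi\Bigr|
 \le\int_0^\tau\phi+K\sum_{l<L}\tau^{l+1}|\phi^{(l)}(\tau)|
 +K\tau^L\int_\tau^\infty|\phi^{(L)}|\le K\tau^s .
\]
As $\tau^{2b-1+s}=\tau^{\alpha d}\asymp r^d$, we obtain
\begin{equation}\label{eq:EM}
 \Sigma^*(r)=c'_\theta r^D+O(r^d),\qquad
 c'_\theta=c_\theta\,\zeta(b)^{-2}\int_0^\infty\phi\asymp1 .
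\end{equation}

Similarly, write $T=T^=+T^\times$, where $T^=$ comes from triples in the same
cluster. The variable $V=\max(|G_1-G_2|,|G_1-G_3|)$ has finite negative moments
of all orders below $2d$, and $(1+\kappa)D<2d$. By (\ref{eq:sums}) and
Lemma~\ref{lem:mixture} with $c=0$,
\begin{equation}\label{eq:Tdiag}
 T^=(r)=\sum_iw_i^3\,\pr(r_iV\le r)\le Kr^{(1+\kappa)D}.
\end{equation}

After averaging over the centres, points from different clusters are independent
standard Gaussian vectors. Hence $\E C^\times(r)\le Kr^d$, and consequently
$\E C(r)\le Kr^D$ for all $r$. In a triple counted by $T^\times(r)$, all distances
are at most $2r$, and some point is alone in its cluster. Conditioning on the
other two points gives
\[
 \E T^\times(r)\le Kr^d\,\E C(2r)\le Kr^{d+D}.
\]
A nonnegative nondecreasing function $f$ satisfies
$\sup_{r\le1}r^{-t}f(r)\le2^t\sum_{j\ge0}2^{jt}f(2^{-j})$ for $t>0$. Since
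$d>(1+\beta)D$ and $d+D>(1+\kappa)D$, it follows that
\[
 \E\sup_{r\le1}r^{-(1+\beta)D}C^\times(r)\le K,\qquad
 \E\sup_{r\le1}r^{-(1+\kappa)D}T^\times(r)\le K .
\]
With (\ref{eq:compare})--(\ref{eq:Tdiag}), this proves (\ref{eq:member}) and
completes case (i).

\subsubsection{Scaling in the tree model}

\paragraph{The mean.}
If two rays separate at $i$, the difference of their limits has law
$\Nor(0,2r_i^2I)$. Thus $\E C(r)=\int F(r/t)\,\nu(\dd t)$, where
$\nu=\sum_i(q_i-q_{i+1})\delta_{r_i}$. Since $q_i-q_{i+1}\le2q_{i+1}^2$, we have
$\nu((0,t])=Q_\theta(t)+O(Q_\theta(t)^2)$ for $t\le1$. By (\ref{eq:Q}) and
Lemma~\ref{lem:mixture}, using $\beta<1$,
\begin{equation}\label{eq:mean}
 |\E C(r)-c'_\theta r^D|\le Kr^{(1+\beta)D},\qquad
 c'_\theta=c_\theta\,\E|G_1-G_2|^{-D}.
\end{equation}
In particular, $\E C(r)\le Kr^D$ for all $r$.

\paragraph{Fluctuations of $C$.}
Fix $j\ge0$. Let $x=2^{-jD}$, $I_j=[2^{-j-1},2^{-j}]$ and $\lambda=d/D>3$. Write
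$C=\sum_{m\ge0}C^{(m)}$, where $C^{(m)}$ comes from pairs of rays separating at
depth $m$. The contribution of a vertex depends only on the increments below it.
Hence $C^{(m)}(r)$ is a sum of independent variables with values in
$[0,4^{-m}]$, and
\[
 \E C^{(m)}(r)\le K2^{-m}\min(1,2^mx)^\lambda,\qquad r\in I_j .
\]
Call $m$ \emph{shallow} if $2^{-m}>x^{3/4}$, and \emph{deep} otherwise. By
monotonicity in $r$,
\[
 \E\sup_{r\in I_j}\sum_{m\text{ shallow}}C^{(m)}(r)
 \le K\sum_{m\text{ shallow}}4^mx^3\le Kx^{3/2}.
\]
For $l\ge2$ and $r\in I_j$, Rosenthal's inequality gives
\[
 \sum_{m\text{ deep}}\|C^{(m)}(r)-\E C^{(m)}(r)\|_l
 \le K_l\sum_{m\text{ deep}}
 \Bigl\{\bigl(4^{-m}\E C^{(m)}(r)\bigr)^{1/2}+4^{-m}\Bigr\}\le K_l\,x^{3/2}.
\]
Here we used $\sum_m2^{-3m/2}\min(1,2^mx)^{\lambda/2}\le Kx^{3/2}$, which holds
because $\lambda>3$.

Take $\lceil x^{-\beta}\rceil+1$ equally spaced points in $I_j$, including its
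endpoints. Let $\Delta_j$ be the maximum of $|C-\E C|$ over these points. The last
two displays imply $\E\Delta_j\le K_l\,x^{3/2-\beta/l}$. Between consecutive
points, $r^D$ varies by $O(x^{1+\beta})$. Since $C$ is monotone, (\ref{eq:mean})
yields
\[
 \sup_{r\in I_j}\frac{|C(r)-c'_\theta r^D|}{r^{(1+\beta)D}}
 \le K+K\,\frac{\Delta_j}{x^{1+\beta}} .
\]
As $\beta<1/2$, we can fix $l$ with $1/2-\beta-\beta/l>0$. The expectation of the
last term is then summable in $j$. This proves the first half of
(\ref{eq:member}).

\paragraph{The triple correlation.}
Let $r=2^{-j}$. Write $T=\sum_mT^{(m)}$ according to the depth of the last vertex
common to the three rays. As before, $T^{(m)}(r)$ is a sum of independent
variables, now with values in $[0,8^{-m}]$.

At the last common vertex, one ray takes a child not taken by the other two.
Condition on these two rays and their limits, which must be within distance
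$2r$. The remaining ray passes through their vertex at depth $m$ with probability
$2^{-m}$. Its displacement below that vertex is an independent Gaussian vector
whose standard deviation is of order $2^{-m/D}$. Therefore
\[
 \E T^{(m)}(r)\le K2^{-m}\min(1,2^mx)^\lambda\,\E C(2r)
 \le Kx\,2^{-m}\min(1,2^mx)^3 .
\]
Summing over $m$ gives $\E T(r)\le Kx^2$, and the shallow depths contribute at
most $Kx^{5/2}$. For the deep ones,
\[
 \sum_{m\text{ deep}}\bigl(\var T^{(m)}(r)\bigr)^{1/2}
 \le K\sum_{m\text{ deep}}(8^{-m}x^2)^{1/2}\le Kx^{17/8}.
\]
Hence $x^{-2}T(2^{-j})\le K+\Delta'_j$, where $\Delta'_j\ge0$ and
$\E\Delta_j'\le Kx^{1/8}$. This is summable in $j$, and $T$ is monotone. The
second half of (\ref{eq:member}) follows, which completes the proof of
Theorem~\ref{thm:lower}. \qed

\subsection{Proof of Theorem \ref{thm:clt}}

\subsubsection{Moments and consistency}

Since $C(0)=0$, the measure $\mu$ has no atoms. Put $U=\sum_{i<j}h_{ij}$,
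$g(x)=\E h(x,X_1)$, and
\[
 v=\E h_{12}^2,\qquad u=\E g(X_1)^2,\qquad
 \omega=\sup_x\E\bigl[|h(x,X_1)|+h(x,X_1)^2\bigr].
\]
Then $\E U=0$, and $\hat\gamma(r)-\gamma(r)=U/J_n$ when $J_n>0$. By Potter's
bounds \cite[Theorem 1.5.6]{BGT} and dominated convergence, for integers $l\ge1$,
\[
 \E\log_+^l(r/R_{12})=l\int_0^r\log^{l-1}(r/s)\,C(s)\,\frac{\dd s}s
 \sim l!\,D^{-l}C(r).
\]
Thus $\gamma(r)\to1/D$, $v\sim D^{-2}C(r)$ and $\E h_{12}^4\le Kv$. The same
integration by parts gives
\[
 \omega\le KM(r)+K\int_0^r\bigl(1+\log(r/s)\bigr)M(s)\,\frac{\dd s}s .
\]
By Lemma~\ref{lem:geometry} and Potter's bounds, $\omega=O(C(r)^{1/2})$. Under the
assumption of (ii), $\omega=o(C(r)^{1/2})$.

We have $|g|\le\omega$, so $u\le\omega\,\E|h_{12}|=O(C(r)^{3/2})$. By
(\ref{eq:hoeffding}),
\begin{equation}\label{eq:sigma}
 \sigma_n^2=Nv+n(n-1)(n-2)u\asymp n^2v+n^3u,\qquad
 k/K\le\sigma_n^2\le Kk^{3/2}.
\end{equation}
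By (\ref{eq:varC}) and Lemma~\ref{lem:geometry}, $\var(J_n/k)=O(k^{-1/2})$. Hence
$J_n/k\to1$ in probability, and (i) follows.

From now on we assume the condition of (ii). Then $n\omega=o(\sqrt k)$, and
\begin{equation}\label{eq:Lambda}
 \Lambda:=\sigma_n^2(1+n\omega)^2=o(\sigma_n^4).
\end{equation}

\subsubsection{Asymptotic normality}

Let $\bar h(x,y)=h(x,y)-g(x)-g(y)$. Then $U=\sum_jd_j$, where
\[
 d_j=(n-1)g(X_j)+\sum_{i<j}\bar h(X_i,X_j)
\]
are martingale differences for $\mathcal F_j=\sigma(X_1,\dots,X_j)$. Uniformly in
$x$, both $\E|\bar h(x,X_1)|$ and $\E\bar h(x,X_1)^2$ are at most $K\omega$.
Conditioning on $X_j$ and expanding the fourth power, we get
\begin{equation}\label{eq:fourth}
 \sum_j\E d_j^4\le Kn\,(n^4\omega^2u+nv+n^2\omega v)\le K\Lambda .
\end{equation}

Let $\mathcal H$ be the integral operator on $L^2(\mu)$ with kernel $\bar h$. Its
norm is at most $K\omega$, by Schur's test, and its squared Hilbert--Schmidt norm
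is at most $v$. The kernel $\Gamma(x,y)=\E[\bar h(x,X_1)\bar h(y,X_1)]$ of
$\mathcal H^2$ is centred in each variable, and
\[
 \|\mathcal Hg\|_2^2\le K\omega^2u,\qquad
 \E\,\Gamma(X_1,X_2)^2\le K\omega^2v,\qquad
 \E\,\Gamma(X_1,X_1)^2\le K\omega v .
\]
Moreover,
\[
 \E[d_j^2\mid\mathcal F_{j-1}]=(n-1)^2u+2(n-1)\sum_{i<j}\mathcal Hg(X_i)
 +\sum_{i,l<j}\Gamma(X_i,X_l).
\]
Its variance is at most $K(n^3\omega^2u+n\omega v+n^2\omega^2v)$. Hence
$\sum_j\E[d_j^2\mid\mathcal F_{j-1}]$ has mean $\sigma_n^2$ and variance at most
$K\Lambda$. By (\ref{eq:Lambda}) and (\ref{eq:fourth}), the martingale
$U/\sigma_n$ has conditional variance tending to one in probability and satisfies
Lyapunov's condition. The martingale central limit theorem
\cite[Corollary 3.1]{HH} gives $U/\sigma_n\convd\Nor(0,1)$.

\subsubsection{The variance estimator}

Let $S_i=\sum_{j\ne i}h_{ij}$, $W=\sum_iS_i^2$ and $W'=\sum_{i<j}h_{ij}^2$. Then
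$\E(W-W')=\sigma_n^2$ and $\E W\le2\sigma_n^2$. For $i>1$, let $S_i'=S_i-h_{1i}$.
Deleting $X_1$ decreases $W'$ by $Y$ and $W$ by $S_1^2+Y+2Z$, where
\[
 Y=\sum_{i>1}h_{1i}^2,\qquad Z=\sum_{i>1}h_{1i}S_i' .
\]
Conditioning on $X_1$, as for (\ref{eq:fourth}), gives
$n\E Y^2+n\E S_1^4\le K\Lambda$. By the Cauchy--Schwarz inequality,
\[
 Z^2\le\sum_{i,l>1}|h_{1i}|\,|h_{1l}|\,S_i'^2 .
\]
Any partial sum of $S_i$ has second moment at most $K\sigma_n^2/n$. Integrating
over $X_1$, a term with $i=l$ has mean at most $K\omega\sigma_n^2/n$. For
$i\ne l$, use $S_i'^2\le2h_{il}^2+2(S_i'-h_{il})^2$. In the first part, integrate
over $X_1$, using $2|h_{1i}h_{1l}|\le h_{1i}^2+h_{1l}^2$. In the second, integrate
over $X_l$ and then over $X_1$. The mean of the term is then at most
$K(\omega v+\omega^2\sigma_n^2/n)$. Consequently $n\E Z^2\le K\Lambda$.

The Efron--Stein inequality now gives $\var W+\var W'\le K\Lambda$. Thus
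$(W-W')/\sigma_n^2\to1$ in probability.

It remains to replace $h_{ij}$ by
$\hat h_{ij}=h_{ij}-(U/J_n)1_{\{R_{ij}\le r\}}$. Let
$e_i=\sum_{j\ne i}1_{\{R_{ij}\le r\}}$. Then
$\E\sum_ie_i^2\le2k+n^3T(r)=O(k^{3/2})$, while
$(U/J_n)^2=O_P(\sigma_n^2/k^2)$. Therefore
\[
 \sum_i\Bigl(\sum_{j\ne i}(\hat h_{ij}-h_{ij})\Bigr)^2
 +\sum_{i<j}(\hat h_{ij}-h_{ij})^2=O_P(\sigma_n^2k^{-1/2}).
\]
By the Cauchy--Schwarz inequality, $\hat\sigma_n^2=W-W'+o_P(\sigma_n^2)$. This
proves the studentized limit. Finally, (P) gives $\gamma(r)=1/D+O(r^{\beta D})$,
and $\sigma_n/k\ge k^{-1/2}/K$ by (\ref{eq:sigma}). The last assertion of (ii)
follows. \qed

\subsection{Proof of Corollary \ref{cor:cancel}}

The assumption implies that $f$ is bounded, that (P) holds for suitable
constants, and that $M(s)=O(s^D)$. Hence Theorem~\ref{thm:clt}(ii) applies. On the
support of $\mu$,
\begin{align*}
 g(x)&=\int_0^r\mu(B(x,s))\,\frac{\dd s}s-\gamma(r)\,\mu(B(x,r))\\
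 &=f(x)\,r^D\bigl(1/D-\gamma(r)\bigr)+O(r^{(1+\beta)D})=O(r^{(1+\beta)D}).
\end{align*}
Thus $n^3u=O(k^2r^{2\beta D}/n)=o(k)$, and (\ref{eq:sigma}) gives
$\sigma_n^2\sim k/D^2$. \qed

\end{document}
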